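\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}
\def\Kc{\mathcal{K}}
\def\Rc{\mathcal{R}}
\def\tr{\mathrm{tr}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\ep{\hfill$\Box$\medskip}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Stochastic Hamilton--Jacobi--Bellman equations on the Wasserstein space: duality, finite-dimensional reduction and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the control of a nonlinear conditional McKean--Vlasov equation. Its coefficients are bounded, Lipschitz in the state and the law, and merely progressively measurable with respect to the common noise. The control may act on the drift and on both volatilities, which may degenerate. We prove that the value random field is the locally uniform limit of classical subsolutions of the backward stochastic Hamilton--Jacobi--Bellman equation, each depending on finitely many moments of the law. With $K$ moments the error is of order $K^{-1/(2d)}$ on $\R^d$ and $K^{-1/d}$ on the torus. The latter order is optimal. We deduce a comparison principle and characterize the value as the unique viscosity solution. An example with smooth data and nondegenerate noises shows that this solution need not be an It\^o random field.
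\end{abstract}

\section{Introduction and problem formulation}

Fix a horizon $T>0$ and a compact metric space $A$. We study the controlled dynamics in $\R^d$
\begin{equation}\label{dyn}
dX_s=b_s(X_s,\rho_s,\alpha_s)ds+\sigma_s(X_s,\rho_s,\alpha_s)dW_s+\sigma^0_s(X_s,\rho_s,\alpha_s)dW^0_s,\qquad X_t=\xi,
\end{equation}
where $\rho_s=\Lc(X_s|W^0)$. The probability space is a product $\Omega^0\times\Omega^1$. The first factor carries the common Brownian motion $W^0$, with augmented filtration $\F^0=(\Fc^0_t)$. The second carries a Brownian motion $W$ and an independent i.i.d.\ sequence $(\vartheta_n)$ of uniform variables, used for private randomization. Both Brownian motions have arbitrary finite dimension. The filtration $\F=(\Fc_t)$ is generated by $W^0$, $W$ and all the $\vartheta_n$.

A control $\alpha$ is an $\F$-progressive process with values in $A$. An initial condition at time $t$ is an $\Fc_t$-measurable $\xi$, with $\E|\xi|^4<\infty$, which involves only finitely many $\vartheta_n$. The cost to be minimized is
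\[
J_t(\xi,\alpha)=\E\Big[\int_t^T f_s(X_s,\rho_s,\alpha_s)ds+g(\rho_T)\,\Big|\,\Fc^0_t\Big].
\]
The data $b,\sigma,\sigma^0,f,g$ are random and adapted to the common noise. The value is therefore a random field $v_t(\mu)$. Dynamic programming leads formally to a backward stochastic partial differential equation for a pair $(v,Z)$:
\begin{equation}\label{HJB}
-dv_t(\mu)=\inf_{\pi\in\Pi(\mu)}H_t(\pi,v_t,Z_t)\,dt-Z_t(\mu)\,dW^0_t,\qquad v_T=g.
\end{equation}
Here $\Pi(\mu)$ is the set of laws on $\R^d\times A$ with first marginal $\mu$, and
\begin{align*}
H_t(\pi,v,Z)={}&\int\Big[f_t+b_t\cdot\partial_\mu v+\tfrac12\tr\big((\sigma_t\sigma_t^\top+\sigma^0_t\sigma_t^{0\top})\partial_x\partial_\mu v\big)+\tr\big(\sigma_t^{0\top}\partial_\mu Z\big)\Big]d\pi\\
&+\frac12\iint\tr\big(\sigma^0_t(x,\mu,a)^\top\,\partial^2_\mu v(\mu)(x,x')\,\sigma^0_t(x',\mu,a')\big)\,\pi(dx,da)\,\pi(dx',da').
\end{align*}

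For linear dynamics and quadratic costs, Pham \cite{Pham} treated this problem by a martingale verification argument in the state variable $\rho_s$, building on \cite{PW}. The law then enters only through its mean and covariance, and \eqref{HJB} reduces to backward stochastic Riccati equations. The general equation, which is the analogue on the Wasserstein space of Peng's equation \cite{Peng}, was left there for further study. Three questions arise beyond the linear quadratic case. Can optimality still be certified by a verification argument? Do finitely many moments still suffice? Does \eqref{HJB} determine the value?

The closest work is that of Cheung, Qiu and Badescu \cite{CQB}. They develop a viscosity theory for \eqref{HJB} with test conditions on tailored compact sets of measure-valued processes. They take $\sigma^0$ uncontrolled, and their uniqueness result requires further hypotheses, among them continuity of $b$ and $f$ in time. Zhou, Touzi and Zhang \cite{ZTZ} allow controlled common noise and random dynamics. Their unknown is a deterministic function on a space of processes, and their test functions have a singular part which is not law invariant, so their notion is not intrinsic to the Wasserstein space. For deterministic coefficients, comparison principles on that space include \cite{CGKPR,CTQ,BCEQTZ,BEHZ}. For random coefficients in finite dimension, see \cite{Qiu} on viscosity solutions and \cite{BDFF} on duality. The representation of a value function by smooth subsolutions is due, for Markov diffusions, to Fleming and Vermes \cite{FV}. A duality formula for a particular McKean--Vlasov problem appears in \cite{BTW}, and Fourier truncations of mean field control are studied in \cite{DM}.

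We answer the three questions for bounded Lipschitz data, with no convexity, no ellipticity and no regularity in $(t,\omega)$. Theorem \ref{thdual} shows that there is no duality gap: up to an arbitrarily small error, the value is a \emph{classical} subsolution of \eqref{HJB} depending on finitely many moments. It gives an explicit rate in the number of moments, which is optimal on the torus. Theorem \ref{thvisc} gives comparison, existence and uniqueness for \eqref{HJB}, with smooth cylindrical test fields. Two limitations should be noted. Since the data are bounded, the linear quadratic model is not itself a special case. Also, our subsolutions are tested on populations split into finitely many labelled groups, an enlargement in the spirit of \cite{CTQ}.

The proof uses no particle approximation. We control finitely many moments directly, and charge a penalty when their motion is not produced by a population. All the randomness then sits in the cost of a finite-dimensional problem with constant coefficients, to which Krylov's regularization \cite{Kry} applies. The main step is the converse: every motion of the moments with a small penalty is followed by a true solution of \eqref{dyn}. This step borrows two ideas, the conditional resampling behind mimicking theorems \cite{Gyo} and the repeated recoupling of a shadow flow used by Munoz \cite{Mun} for particle systems.

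Section 2 introduces test fields and the notions of solution. Section 3 proves the two theorems. Section 4 contains applications and examples.

\medskip\noindent{\bf Notations.} We write $\Pc_r=\Pc_r(\R^d)$ for the Wasserstein space of order $r$ and $\Wc_r$ for its distance. We set $\mu(p)=\int p\,d\mu$ and $\psi(x)=1+|x|^4$. Sets $\{\mu(\psi)\le C\}$ are $\Wc_2$-compact. The first marginal of $\pi$ is $\mu_\pi$, and $\partial_\mu$ is Lions' derivative. We write $\E_t,\P_t$ for conditioning on $\Fc^0_t$, and $\E^1$ for integration over $\Omega^1$. Finally $\T^d=\R^d/\mathbb Z^d$.

\section{Preliminaries}

The following assumption is in force throughout.

\medskip\noindent{\bf (H1)} The function $h=(b,\sigma,\sigma^0,f)$ is $\F^0$-progressive, continuous in $a$, bounded by $L$, and $L$-Lipschitz in $(x,\mu)\in\R^d\times\Pc_2$. The function $g$ is $\Fc^0_T$-measurable, bounded by $L$ and $L$-Lipschitz on $\Pc_2$.

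\medskip\noindent The optimal rate will be obtained in the periodic case:

\medskip\noindent{\bf (H2)} The data depend on $(x,\mu)$ only through their projections on $\T^d$, and are $L$-Lipschitz for the distances of the torus.

\medskip
For a smooth function $p$ on $\R^d$, let $\Lc_tp=b_t\cdot\nabla p+\frac12\tr((\sigma_t\sigma_t^\top+\sigma^0_t\sigma_t^{0\top})\nabla^2p)$. Evaluating the coefficients at $(x,\mu_\pi,a)$, set
\[
F_t(\pi)=\int f_t\,d\pi,\qquad B_t(\pi)=\int\Lc_tp\,d\pi,\qquad\Sigma_t(\pi)=\int\nabla p^\top\sigma^0_t\,d\pi,
\]
componentwise when $p$ is vector-valued. Along \eqref{dyn}, with $\pi_s=\Lc(X_s,\alpha_s|W^0)$, It\^o's formula and the stochastic Fubini theorem give
\begin{equation}\label{FP}
d\rho_s(p)=B_s(\pi_s)ds+\Sigma_s(\pi_s)dW^0_s
\end{equation}
for $p\in C_b^\infty$ and for $p=\psi$.

\begin{Definition}
A test field is a random field on $[0,T]\times\Pc_4$ of the form
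\[
\varphi_t(\mu)=\Phi\big(t,\mu(p),\zeta_t\big)+\chi_t+\kappa e^{-ct}\mu(\psi),\qquad\zeta_t=\int_0^te(s)\,dW^0_s.
\]
Here $\Phi$ and $p=(p_1,\dots,p_K)$ are deterministic $C_b^\infty$ functions, $e$ is a smooth deterministic matrix function, $\kappa,c\in\R$, and $\chi$ is a bounded $\F^0$-It\^o process with bounded drift. Shorter horizons $T'\le T$ are also allowed.
\end{Definition}

Write $d\varphi_t(\mu)=\dot\varphi_t(\mu)dt+Z^\varphi_t(\mu)dW^0_t$, and define
\[
\Gamma^\varphi_t(\pi)=\dot\varphi_t(\mu_\pi)+H_t(\pi,\varphi_t,Z^\varphi_t),\qquad\Rc^\varphi_t(\mu)=\min_{\pi\in\Pi(\mu)}\Gamma^\varphi_t(\pi).
\]
Thus $\Rc^\varphi$ is the residual of $\varphi$ in \eqref{HJB}. By \eqref{FP} and the finite-dimensional It\^o formula,
\begin{equation}\label{mart}
\varphi_s(\rho_s)+\int_t^s\big(F_r(\pi_r)-\Gamma^\varphi_r(\pi_r)\big)dr\quad\mbox{is an }\F^0\mbox{-martingale.}
\end{equation}
If $\xi,\xi',a$ are random variables on $\Omega^1$, then (H1) and H\"older's inequality give
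\begin{equation}\label{cont}
\big|\Gamma^\varphi_t(\Lc(\xi,a))-\Gamma^\varphi_t(\Lc(\xi',a))\big|\le C_\varphi\big(\E^1[\psi(\xi)+\psi(\xi')]\big)^{3/4}\big(\E^1|\xi-\xi'|^4\big)^{1/4}.
\end{equation}
By gluing couplings, $\Rc^\varphi_t$ satisfies the same estimate with respect to $\Wc_4$.

A \emph{classical subsolution} is a test field $w$ with $w_T\le g$ and $\Rc^w\ge0$. The next lemma is the lower bound in the verification principle of \cite{Pham}. It follows at once from \eqref{mart}.

\begin{Lemma}\label{verif}
Let $w$ be a classical subsolution. Along any solution of \eqref{dyn}, the process $w_s(\rho_s)+\int_t^sF_r(\pi_r)dr$ is a submartingale, and
\[
J_t(\xi,\alpha)-w_t(\rho_t)=\E_t\Big[\int_t^T\Gamma^w_s(\pi_s)ds+(g-w_T)(\rho_T)\Big]\ge0.
\]
\end{Lemma}

Since the Hamiltonian is only measurable in time, we state the viscosity inequalities in integrated form, in the spirit of \cite{Ish,LP}. To introduce labels, regard \eqref{dyn} as an equation in $\R^{d+1}$ whose last coordinate is constant in time and enters no coefficient. Let $\Pc^I$ be the set of $\nu\in\Pc_4(\R^{d+1})$ carried by $\R^d\times\{1,\dots,I\}$, and let $\nu^1$ be the marginal of $\nu$ on $\R^d$.

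\begin{Definition}\label{defvisc}
Let $u$ be a bounded $\F^0$-adapted random field, a.s.\ continuous on $[0,T]\times\Pc_2$.

(i) It is a viscosity subsolution if $u_T\le g$ and, for every $I\ge1$ and every test field $\varphi$ on $\Pc_4(\R^{d+1})$ with $\kappa>0$,
\[
\max_{\nu\in\Pc^I}\big(u_t(\nu^1)-\varphi_t(\nu)\big)+\int_0^t\max_{\nu\in\Kc_s}\Rc^\varphi_s(\nu)\,ds
\]
is a submartingale. Here $\Kc_s$ is the set of maximizers of the first term at time $s$.

(ii) It is a viscosity supersolution if $u_T\ge g$ and, for every test field $\varphi$ on $\Pc_4(\R^d)$ with $\kappa<0$,
\[
\min_{\mu\in\Pc_4}(u_t-\varphi_t)(\mu)+\int_0^t\min_{\mu\in\Kc_s}\Rc^\varphi_s(\mu)\,ds
\]
is a supermartingale, where $\Kc_s$ is now the set of minimizers.

A viscosity solution satisfies both conditions.
\end{Definition}

The term in $\kappa$ ensures that the extrema are attained, at points whose fourth moments are bounded by a deterministic constant. Only the residual at these touching points is involved.

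We shall use one external result \cite[Section 2]{Kry}; see also \cite{FV}.

\medskip\noindent{\bf (K)} \emph{Consider a finite-horizon minimization problem for a controlled diffusion in $\R^N$, possibly degenerate, with compact action set. Suppose the coefficients and costs are deterministic, bounded, continuous, and Lipschitz in time and state uniformly in the action. Let $V$ be the value function. For every $\delta>0$ there is $\Phi\in C^\infty_b([0,T]\times\R^N)$ with $V-\delta\le\Phi\le V$ such that, for every action, the sum of $\partial_t\Phi$, the generator applied to $\Phi$, and the running cost is nonnegative.}

\section{Backward stochastic Bellman equation}

Below, $C$ depends only on $L$, $T$ and the dimensions, while $C_M$ may also depend on $M$.

\subsection{A control problem for the moments}\label{secmom}

Fix an integer $M\ge1$, and set $R=\sqrt M$ and $\eps=1/R$. Under (H2), set instead $R=1$ and $\eps=0$, and take all measures on the torus. Let $p=(p_1,\dots,p_K)$, with $K=(2M+1)^d-1$, list the nonconstant real Fourier modes of period $R$ and of degree at most $M$ in each variable. Let $U$ be a compact ball containing all values of $(B_t,\Sigma_t)(\pi)$.

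We control $z_s\in\R^K$ by
\[
dz_s=\beta_s\,ds+\varsigma_s\,dW^0_s,\qquad\gamma_s=(\beta_s,\varsigma_s)\in U,
\]
where $\gamma$ is $\F^0$-progressive. Given $\lambda\ge1$, the running and terminal costs are
\begin{align*}
\ell_t(z,\gamma)&=\min_\pi\Big\{F_t(\pi)+\eps\mu_\pi(\psi)+\lambda\Big[1\wedge\big(|z-\mu_\pi(p)|+|\gamma-(B_t,\Sigma_t)(\pi)|\big)\Big]\Big\},\\
G(z)&=\min_\nu\Big\{g(\nu)+\eps\nu(\psi)+\lambda\big[1\wedge|z-\nu(p)|\big]\Big\}.
\end{align*}
Comparison with a Dirac mass shows that the minimization may be restricted to measures with uniformly bounded fourth moment. The minima are therefore attained and can be selected measurably. The functions $\ell_t$ and $G$ are uniformly bounded, uniformly Lipschitz, and constant for $|z|$ larger than a fixed number. Hence they range over fixed compact sets for the supremum norm.

\begin{Lemma}\label{lemfin}
For every $\eps'>0$ there are a field $Y_t(z)=\Phi(t,z,\zeta_t)+\chi_t$, with $\Phi,\zeta,\chi$ as in a test field, and a continuous martingale $\eta\ge0$ with $\E\eta_T\le\eps'$, such that:

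(i) $Y_T\le G$ and, writing $dY_t(z)=\dot Y_t(z)dt+Z^Y_t(z)dW^0_t$, for all $z$ and all $\gamma\in U$,
\[
\dot Y_t+\beta\cdot\nabla Y_t+\tfrac12\tr(\varsigma\varsigma^\top\nabla^2Y_t)+\tr(\varsigma^\top\nabla Z^Y_t)+\ell_t(z,\gamma)\ge0;
\]

(ii) for every $t$ and every $\Fc^0_t$-measurable $z_t$, there is a control $\gamma$ with
\[
\E_t\Big[\int_t^T\ell_s(z_s,\gamma_s)ds+G(z_T)\Big]\le Y_t(z_t)+\eta_t.
\]
\end{Lemma}

\pf Take a total sequence of smooth functions $e_k$ in $L^2(0,T)$, and let $\zeta^n_t=(\int_0^te_k\,dW^0)_{k\le n}$. For $r\le t$, the variable $W^0_r$ is an $L^2$-limit of linear functions of $\zeta^n_t$, uniformly in $t\ge r$. Consequently, bounded Lipschitz functions of $(t,\zeta^n_t)$, $n\ge1$, are dense among progressive processes in $L^1(dt\otimes d\P)$. The same holds for functions of $\zeta^n_T$ in $L^1(\Fc^0_T)$.

Replace $\ell_t$ and $G$ by nearest points in finite nets of their ranges, and approximate the resulting indicator functions in this way. For any $\delta>0$ we obtain $\zeta=\zeta^n$ and deterministic bounded Lipschitz functions $\tilde\ell,\tilde G$ such that
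\[
\Delta_t=\sup_{z,\gamma}|\ell_t(z,\gamma)-\tilde\ell(t,z,\zeta_t,\gamma)|,\qquad\Delta^G=\sup_z|G(z)-\tilde G(z,\zeta_T)|
\]
satisfy $\E[\int_0^T\Delta_sds+\Delta^G]\le\delta$.

Apply (K) to the Markov problem with state $(z,\zeta)$ and costs $\tilde\ell,\tilde G$. This gives $\Phi$. Set
\[
\chi_t=-\E_t\Big[\int_t^T\Delta_sds+\Delta^G\Big].
\]
This process has drift $\Delta_t$ and terminal value $-\Delta^G$, which proves (i).

The cost of the Markov problem is Lipschitz in the initial state, uniformly in the control. Partitioning the state space into countably many small cells, we can therefore choose a control which is $\delta$-optimal from the random point $(z_t,\zeta_t)$. Its cost for $(\ell,G)$ is at most
\[
\Phi(t,z_t,\zeta_t)+2\delta+|\chi_t|=Y_t(z_t)+2\delta+2|\chi_t|.
\]
So (ii) holds with $\eta_t=2\delta+2\E_t[\int_0^T\Delta_sds+\Delta^G]$ and $\delta=\eps'/4$.\ep

Choose $c$ with $|\Lc_t\psi|\le(c-1)\psi$, and define
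\begin{equation}\label{defw}
w_t(\mu)=Y_t(\mu(p))-\eps e^{c(T-t)}\mu(\psi).
\end{equation}
This is a classical subsolution. Indeed, for $\pi\in\Pi(\mu)$ take $z=\mu(p)$ and $\gamma=(B_t,\Sigma_t)(\pi)$ in (i). Then $\ell_t(z,\gamma)\le F_t(\pi)+\eps\mu(\psi)$, so the first term of \eqref{defw}, together with $F_t(\pi)$, contributes at least $-\eps\mu(\psi)$ to $\Gamma^w_t(\pi)$. The second term contributes at least $\eps\mu(\psi)$. Likewise $w_T(\mu)\le G(\mu(p))-\eps\mu(\psi)\le g(\mu)$.

\subsection{From moments to controls}

Call a control \emph{simple} if it takes finitely many values, is constant on the intervals of a deterministic grid, and involves finitely many $\vartheta_n$. In the next lemma the measures $\pi_s$ need not have any continuity in time, and nothing is assumed about the evolution of their higher Fourier modes.

\begin{Lemma}\label{lemshadow}
Let $t<T$ and let $\xi$ be an initial condition with conditional law $\mu$. Let $(\pi_s)$ be $\F^0$-progressive, with first marginals $\mu_s$, and let $\nu$ be $\Fc^0_T$-measurable. Assume that $\mu_s(\psi)$ and $\nu(\psi)$ are bounded. Set
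\begin{align*}
\hat z_s&=\mu(p)+\int_t^sB_r(\pi_r)dr+\int_t^s\Sigma_r(\pi_r)dW^0_r,\\
D&=\E_t\Big[\int_t^T1\wedge|\hat z_s-\mu_s(p)|\,ds+1\wedge|\hat z_T-\nu(p)|\Big],\\
Q&=\mu(\psi)+\E_t\Big[\int_t^T\mu_s(\psi)ds+\nu(\psi)\Big].
\end{align*}
Then there is a sequence of simple controls along which
\[
J_t(\xi,\alpha)\le\E_t\Big[\int_t^TF_s(\pi_s)ds+g(\nu)\Big]+C\frac RM+C\frac{\sqrt Q}R+C_M\sqrt D+o(1),
\]
where $o(1)\to0$ in $L^1$. Under (H2) the term in $Q$ is absent.
\end{Lemma}

\pf {\it Step 1: discretization.} Take dyadic grids $t=t_0<\dots<t_n=T$ of mesh $\delta\to0$. Approximate the progressive pair $(\pi_s,h_s(\cdot,\mu_s,\cdot))$ by adapted step processes with the same bounds, equal to $(\pi^l,h^l)$ on $[t_l,t_{l+1})$. The convergence is in $ds\otimes d\P$-measure, for $\Wc_4$ in the first component and locally uniformly in the second.

Let $\mu^l$ be the first marginal of $\pi^l$, and define $B^l,\Sigma^l$ from $(\pi^l,h^l)$. Let $\pi^n$ be an $\Fc^0_T$-measurable element of $\Pi(\nu)$, so that $\mu^n=\nu$. With $\Delta_iW^0=W^0_{t_{i+1}}-W^0_{t_i}$, put
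\[
\hat z^l=\mu(p)+\sum_{i<l}\big(B^i\delta+\Sigma^i\Delta_iW^0\big).
\]
Then $\E\max_l|\hat z^l-\hat z_{t_l}|^2\to0$.

\smallskip
{\it Step 2: an auxiliary particle.} Equip $\T_R=\R^d/R\mathbb Z^d$ with its distance $d_R$ and its uniform probability measure. Let $j$ be a product of Jackson kernels. It is a trigonometric polynomial of degree at most $M$ in each variable, a probability density on $\T_R$, and its second moment is at most $CR^2/M^2$. We can write
\[
j(\cdot-x)=1+\mathsf Ap(x),
\]
with $\mathsf A$ a linear map from $\R^K$ to trigonometric polynomials. Set $\theta=M^{-2}$.

We construct a process $\bar X$ in $\R^d$ and pairs $(x_l,a_l)$. Each random draw uses a fresh $\vartheta_n$. Let $q_l$ denote the conditional density of $\bar X_{t_l}$ modulo $R$, given $W^0$. Start from $\bar X_t=\xi+O$, where $O\in[-R/2,R/2]^d$ is independent with density $(1-\theta)j+\theta$. Then $\E|O|^2\le CR^2/M^2$ and $q_0=1+(1-\theta)\mathsf A\mu(p)$.

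Call the index $l$ \emph{good} if
\[
q_l\ge(1-\theta)\,j*\mu^l\quad\mbox{everywhere},
\]
and \emph{bad} otherwise. If $l$ is good and $\bar X_{t_l}=y$, declare the particle \emph{active} with probability $(1-\theta)(j*\mu^l)(y)/q_l(y)$. In that case, draw $(x_l,a_l)$ from the law proportional to $j(y-x)\pi^l(dx,da)$. In all other cases the particle is inactive, and we draw $(x_l,a_l)$ independently from $\pi^l$.

On a good index, conditionally on $W^0$,
\begin{equation}\label{joint}
\P\big(\mbox{active},\ (x_l,a_l)\in dx\,da,\ \bar X_{t_l}\in dy\bmod R\big)=(1-\theta)\,\pi^l(dx,da)\,j(y-x)\,dy,
\end{equation}
and the particle is inactive with probability $\theta$. Hence, for every $l\le n$, good or bad, the conditional law of $(x_l,a_l)$ is exactly $\pi^l$.

On $[t_l,t_{l+1}]$ an inactive particle stays still. An active one moves by
\[
d\bar X_s=b^l(x_l,a_l)ds+\sigma^l(x_l,a_l)dW_s+\sigma^{0,l}(x_l,a_l)dW^0_s.
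\]

\smallskip
{\it Step 3: most indices are good.} Let $I_l(x,a)$ be the increment of an active particle over the step, when the drawn pair is $(x,a)$. On a good index, \eqref{joint} gives
\[
q_{l+1}=q_l+(1-\theta)\,\mathsf A\int\big(\E^1p(x+I_l(x,a))-p(x)\big)\,\pi^l(dx,da).
\]
On a bad index, $q_{l+1}=q_l$. In particular, $q_l$ is always an $\Fc^0_{t_l}$-measurable trigonometric polynomial.

By It\^o's formula, the last integral equals $B^l\delta+\Sigma^l\Delta_lW^0$ plus a time integral and a stochastic integral over the step. Both integrands have conditional $L^2$ norm at most $C_M\sqrt\delta$. Summing over the steps,
\[
q_l=1+(1-\theta)\mathsf A(z^l+r^l),\qquad z^l=\mu(p)+\sum_{i<l}{\bf 1}_{\{i\ {\rm good}\}}\big(B^i\delta+\Sigma^i\Delta_iW^0\big),
\]
with $\E_t\max_l|r^l|^2\le C_M\delta$. Therefore
\[
q_l-(1-\theta)j*\mu^l=\theta+(1-\theta)\mathsf A\big(z^l+r^l-\mu^l(p)\big).
\]
So there is $c_M\in(0,1)$ such that $l$ is good whenever $|z^l+r^l-\mu^l(p)|\le3c_M$.

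Call $l$ \emph{defective} if $|\hat z^l-\mu^l(p)|>c_M$. By Step 1 and Markov's inequality,
\[
\E_t\big[\delta\,\#\{l<n:l\mbox{ defective}\}+{\bf 1}_{\{n\ {\rm defective}\}}\big]\le C_MD+o(1).
\]
Let $\tau$ be the first index at which $|z^l-\hat z^l|>c_M$ or $|r^l|>c_M$. Before $\tau$, every bad index is defective. Thus $\hat z^{\tau\wedge n}-z^{\tau\wedge n}$ is a sum over an adapted set of defective steps, and It\^o's isometry gives
\[
\E_t|\hat z^{\tau\wedge n}-z^{\tau\wedge n}|^2\le C_MD+o(1).
\]
It follows that $\P_t(\tau\le n)\le C_MD+o(1)$. Hence
\begin{equation}\label{bad}
\sum_{l<n}\delta\,\P_t(l\mbox{ bad})+\P_t(n\mbox{ bad})\le C_MD+o(1).
\end{equation}

\smallskip
{\it Step 4: the true dynamics.} Put $\alpha_s=a_l$ on $[t_l,t_{l+1})$, and let $X$ solve \eqref{dyn}. Write $l(s)$ for the index of the step containing $s$, with $l(T)=n$. Set
\[
\mathsf e_s=\E_t|X_s-x_{l(s)}|^2.
\]
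Since $x_l$ has conditional law $\mu^l$, we have $\E_t\Wc_2^2(\rho_s,\mu^{l(s)})\le\mathsf e_s$. Comparing the coefficients of $X$ and $\bar X$, we obtain
\begin{equation}\label{gr1}
\E_t|X_s-\bar X_s|^2\le C\frac{R^2}{M^2}+C\int_t^s\big(\mathsf e_r+\theta+\P_t(l(r)\mbox{ bad})\big)dr+o(1),
\end{equation}
with $o(1)$ independent of $s$.

For $x,x'\in\R^d$, considering separately the cases $|x-x'|\le R/2$ and $|x-x'|>R/2$ gives
\[
|x-x'|^2\le d_R(x,x')^2+CR^{-2}\big(\psi(x)+\psi(x')\big).
\]
On the active event, \eqref{joint} bounds the mean square of $d_R(\bar X_{t_l},x_l)$ by $CR^2/M^2$. On the inactive event we use $d_R\le CR$. Since $\E_t\psi(X_s)\le C\mu(\psi)$, it follows that
\begin{equation}\label{gr2}
\mathsf e_s\le C\Big(\E_t|X_s-\bar X_s|^2+\delta+\frac{R^2}{M^2}+R^2\,\P_t(l(s)\mbox{ bad})+\frac{\mu(\psi)+\E_t\mu^{l(s)}(\psi)}{R^2}\Big).
\end{equation}
Gronwall's lemma and \eqref{bad}--\eqref{gr2} yield
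\[
\int_t^T\mathsf e_s\,ds+\mathsf e_T\le C\frac{R^2}{M^2}+C\frac Q{R^2}+C_MD+o(1).
\]
Under (H2), define $\mathsf e_s$ with $d_R$ in place of the Euclidean distance. The fourth moments then do not appear.

The costs are Lipschitz and $(x_l,a_l)$ has conditional law $\pi^l$, so the stated bound on $J_t$ follows. Finally, round each $a_l$ to a finite net of $A$. By continuity in $a$, dominated convergence and Gronwall's lemma, this changes the cost arbitrarily little in $L^1$.\ep

\subsection{Duality and finite-dimensional reduction}

Combining the two lemmas gives the first main result.

\begin{Theorem}\label{thdual}
Under (H1), there is a bounded adapted random field $v$, continuous on $[0,T]\times\Pc_2$ and $C$-Lipschitz in $\mu$, with $v_T=g$ and the following properties.

(i) For every initial condition $\xi$ at time $t$,
\[
\essinf_\alpha J_t(\xi,\alpha)=v_t(\Lc(\xi|W^0)),
\]
and the infimum is approached in $L^1$ by simple controls. Along every solution of \eqref{dyn}, the process $v_s(\rho_s)+\int_t^sF_r(\pi_r)dr$ is a submartingale.

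(ii) For every $M\ge1$ and $\eps'>0$, there are a classical subsolution $w$ and a continuous martingale $\eta\ge0$ with $\E\eta_T\le\eps'$ such that, a.s.,
\[
0\le v_t(\mu)-w_t(\mu)\le\frac C{\sqrt M}\,\mu(\psi)+\eta_t\qquad\mbox{for all }t\in[0,T],\ \mu\in\Pc_4.
\]
The field $w$ depends on $\mu$ only through $\mu(\psi)$ and $(2M+1)^d-1$ trigonometric moments. In particular, $v_t(\mu)$ is the essential supremum of $w_t(\mu)$ over all classical subsolutions.

(iii) Under (H2), $w$ may be chosen to depend only on the Fourier coefficients of $\mu$ of degree at most $M$ in each variable, and then $0\le v_t(\mu)-w_t(\mu)\le C/M+\eta_t$.
\end{Theorem}

\pf Let $w$ be given by \eqref{defw}. The constant $\lambda$ is fixed below in terms of $M$, before $Y$ is chosen. Let $t<T$, and let $\xi$ have conditional law $\mu$. Take the control $\gamma$ of Lemma \ref{lemfin}(ii) started from $z_t=\mu(p)$. Select minimizers $\pi_s$ for $\ell_s(z_s,\gamma_s)$ and $\nu$ for $G(z_T)$. Let $\alpha$ run through the controls that Lemma \ref{lemshadow} associates with them.

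On the event $\{Y_t(z_t)+\eta_t\ge(T+1)L\}$, every control satisfies $J_t\le Y_t(z_t)+\eta_t$. On its complement, the conditional expectation of the total penalty is at most $2(T+1)L$. Since $U$ is bounded, this gives
\[
\E_t\sup_s|z_s-\hat z_s|^2\le C_M/\lambda,\qquad\mbox{hence}\qquad D\le C_M\lambda^{-1/2}.
\]
Fix $\lambda$ so large that the term $C_M\sqrt D$ of Lemma \ref{lemshadow} is at most $1/M$ on this event. With $\eps=1/R$ we have $C\sqrt Q/R\le\eps Q+C^2/R$. Apart from $\eps\mu(\psi)$, the term $\eps Q$ is already included in the costs $\ell$ and $G$. On both events, therefore,
\[
J_t(\xi,\alpha)\le Y_t(\mu(p))+\eta_t+\eps\mu(\psi)+C\Big(\frac RM+\frac1R\Big)+o(1).
\]
As $R=\sqrt M$ and $\psi\ge1$, Lemma \ref{verif} and \eqref{defw} give
\begin{equation}\label{sand}
w_t(\mu)\le\essinf_\alpha J_t(\xi,\alpha)\le w_t(\mu)+CM^{-1/2}\mu(\psi)+\eta_t.
\end{equation}
Under (H2) we have $R=1$, $\eps=0$ and no term in $Q$, so the error is $C/M+\eta_t$.

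Now take $w^k,\eta^k$ corresponding to $M=4^k$ and $\eps'=4^{-k}$. For deterministic $(t,\mu)$, \eqref{sand} gives
\[
|w^k_t(\mu)-w^{k'}_t(\mu)|\le C(2^{-k}+2^{-k'})\mu(\psi)+\eta^k_t+\eta^{k'}_t.
\]
By continuity, this holds a.s.\ for all $(t,\mu)\in[0,T]\times\Pc_4$. Doob's inequality and the Borel--Cantelli lemma show that $\sup_t\eta^k_t\to0$ a.s. Thus $w^k$ converges, uniformly in $t$ and on bounded subsets of $\Pc_4$, to a continuous field $v$.

Letting $k\to\infty$ in \eqref{sand} identifies $v$ with the value. The bound preceding \eqref{sand} gives the approximation by simple controls. Then \eqref{sand} and continuity give (ii) and (iii).

Using the same control from optimally coupled initial conditions shows that $v_t$ is $C$-Lipschitz for $\Wc_2$. It therefore extends continuously to $\Pc_2$. The estimate $|J_t(\xi,\alpha)-\E_tg(\mu)|\le C\sqrt{T-t}$ gives $v_T=g$. Finally, $w^k_s(\rho_s)\to v_s(\rho_s)$ in $L^1$ by (ii), so the submartingale property follows from Lemma \ref{verif}.\ep

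\subsection{Comparison and uniqueness}

\begin{Theorem}\label{thvisc}
Under (H1), every viscosity subsolution $u$ and every viscosity supersolution $u'$ of \eqref{HJB} satisfy $u\le v\le u'$. The value field $v$ is the unique viscosity solution.
\end{Theorem}

\pf {\it Step 1: $v\le u'$.} Let $w$ be as in \eqref{defw}, with $\eps>0$. It is a test field with $\kappa<0$ and $\Rc^w\ge0$. Hence $\min_\mu(u'_t-w_t)(\mu)$ is a supermartingale, and it is nonnegative at time $T$. So $u'\ge w$. Theorem \ref{thdual}(ii) gives $u'\ge v$ on $\Pc_4$, and then on $\Pc_2$ by continuity.

\smallskip
{\it Step 2: $u\le v$.} Fix $t$, $\mu\in\Pc_4$, an initial condition with law $\mu$, and a simple control $\alpha$. Let $a^1,\dots,a^I$ be its values and $[t_l,t_{l+1})$ an interval of its grid. Put $y=i$ on the event $\{\alpha_{t_l}=a^i\}$.

Choose a Lipschitz partition of unity $(\omega_i)_{i\le I}$ on $\R$ with $\omega_i(i)=1$. Define
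\[
\hat h_s(x,y,\nu)=\sum_{i\le I}\omega_i(y)\,h_s(x,\nu^1,a^i),\qquad u^k(\mu')=\sup_{\mu''}\big\{u_{t_{l+1}}(\mu'')-k\Wc_2(\mu',\mu'')\big\}.
\]
The functions $u^k$ are bounded and Lipschitz, and decrease to $u_{t_{l+1}}$.

Consider the \emph{uncontrolled} problem in $\R^{d+1}$ with horizon $t_{l+1}$. Its dynamics are given by $\hat h$, with a constant last coordinate. Its running cost is $-\hat f$ and its terminal cost is $-u^k(\nu^1)$. This problem satisfies (H1). Started from $(X_{t_l},y)$, its solution is $(X_s,y)$.

Apply Theorem \ref{thdual} to this problem, and change signs. We obtain test fields $\varphi$ with $\kappa>0$ and $\varphi_{t_{l+1}}(\nu)\ge u^k(\nu^1)$, along which
\[
\varphi_{t_l}\big(\Lc(X_{t_l},y|W^0)\big)\longrightarrow\E_{t_l}\Big[\int_{t_l}^{t_{l+1}}F_s(\pi_s)ds+u^k(\rho_{t_{l+1}})\Big]\quad\mbox{in }L^1.
\]
Moreover, $\Gamma^\varphi_s(\pi)\le0$ whenever $\pi$ has marginal $\nu\in\Pc^I$ and assigns the action $a^i$ to the label $i$. Thus $\Rc^\varphi\le0$ on $\Pc^I$.

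By Definition \ref{defvisc}(i), $\max_{\Pc^I}(u_s-\varphi_s)$ is a submartingale. It is nonpositive at time $t_{l+1}$, hence at time $t_l$. Passing to the limit in $\varphi$ and then in $k$, we get
\[
u_{t_l}(\rho_{t_l})\le\E_{t_l}\Big[\int_{t_l}^{t_{l+1}}F_s(\pi_s)ds+u_{t_{l+1}}(\rho_{t_{l+1}})\Big].
\]
Summing over $l$ gives $u_t(\mu)\le J_t(\xi,\alpha)$. Theorem \ref{thdual}(i) and continuity give $u\le v$.

\smallskip
{\it Step 3: $v$ is a subsolution.} Let $\varphi$ be as in Definition \ref{defvisc}(i), and set $S_t=\max_{\Pc^I}(v_t-\varphi_t)$. This process is continuous, since the maximizers lie in a fixed $\Wc_2$-compact set. Divide an interval $[t,t']$ into steps $[t_l,t_{l+1}]$ of length $\delta$. Choose an $\Fc^0_{t_l}$-measurable $\nu_l\in\Kc_{t_l}$. For $s$ in the step, choose a progressive minimizer $\pi^*_s\in\Pi(\nu_l)$ of $\Gamma^\varphi_s$.

By disintegration, two of the $\vartheta_n$ suffice to construct $(\xi,y)$ and $\alpha$ such that $(\xi,y,\alpha_s)$ has conditional law $\pi^*_s$. Let $X$ solve \eqref{dyn} from $\xi$ at time $t_l$, and let $\pi_s=\Lc(X_s,y,\alpha_s|W^0)$. Subtracting \eqref{mart} from the submartingale inequality for $v$, and using \eqref{cont}, we obtain
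\begin{align*}
S_{t_l}&\le\E_{t_l}\Big[S_{t_{l+1}}+\int_{t_l}^{t_{l+1}}\Gamma^\varphi_s(\pi_s)ds\Big]\\
&\le\E_{t_l}\Big[S_{t_{l+1}}+\int_{t_l}^{t_{l+1}}\Rc^\varphi_s(\nu_l)ds\Big]+C_\varphi\delta^{3/2}.
\end{align*}

Fix $(s,\omega^0)$ and let $\delta\to0$. Suppose that $\nu_{l(s)}\to\nu^*$ in $\Wc_2$ along a subsequence. Continuity of $S$ and of $v$ shows that $\nu_{l(s)}(\psi)$ converges to a limit at most $\nu^*(\psi)$. By lower semicontinuity, this limit equals $\nu^*(\psi)$. Hence $\nu^*\in\Kc_s$, and the convergence holds in $\Wc_4$. Therefore
\[
\limsup_{\delta\to0}\Rc^\varphi_s(\nu_{l(s)})\le\max_{\Kc_s}\Rc^\varphi_s.
\]
These residuals are uniformly bounded. Summing over $l$ and applying Fatou's lemma gives the required submartingale inequality.

\smallskip
{\it Step 4: $v$ is a supersolution.} Let $\varphi$ be as in Definition \ref{defvisc}(ii), and set $S_t=\min(v_t-\varphi_t)$. Choose measurable minimizers $\mu_l\in\Kc_{t_l}$. From $(t_l,\mu_l)$, take a control whose cost exceeds $v_{t_l}(\mu_l)$ by a variable $o_l\ge0$ with $\E o_l\le\delta^2$. By Theorem \ref{thdual}(i), this cost is at least
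\[
\E_{t_l}\Big[\int_{t_l}^{t_{l+1}}F_s(\pi_s)ds+v_{t_{l+1}}(\rho_{t_{l+1}})\Big].
\]
Using \eqref{mart}, the inequality $\Gamma^\varphi_s(\pi_s)\ge\Rc^\varphi_s(\rho_s)$, and \eqref{cont}, we obtain
\[
S_{t_l}\ge\E_{t_l}\Big[S_{t_{l+1}}+\int_{t_l}^{t_{l+1}}\Rc^\varphi_s(\mu_l)ds\Big]-C_\varphi\delta^{3/2}-o_l.
\]
We sum over $l$ and pass to the limit as in Step 3.\ep

\section{Applications}

\subsection{How many statistics are needed}

In the periodic case, Theorem \ref{thdual}(iii) achieves an error of order $K^{-1/d}$ with $K$ moments. No choice of continuous statistics does better over this class of problems.

\begin{Proposition}
There is $c_d>0$ with the following property. For every $K\ge1$ and every continuous map $m:\Pc(\T^d)\to\R^K$, there are data satisfying (H1) and (H2), with $L$ depending only on $d$, such that
\[
\sup_\mu|v_t(\mu)-w(m(\mu))|\ge c_dK^{-1/d}
\]
for every $t$ and every function $w$.
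\end{Proposition}

\pf Choose points $x_i^\pm\in\T^d$, $0\le i\le K$, at mutual distance at least $2c_dK^{-1/d}$. For $r$ in the $\ell^1$ unit sphere of $\R^{K+1}$, set
\[
\mu_r=\sum_i\big(r_i^+\delta_{x_i^+}+r_i^-\delta_{x_i^-}\big).
\]
The Borsuk--Ulam theorem gives $r$ with $m(\mu_r)=m(\mu_{-r})$. These two measures have disjoint supports, so $\Wc_2(\mu_r,\mu_{-r})\ge2c_dK^{-1/d}$. Take $h=0$ and $g=\Wc_2(\cdot,\mu_r)$. Then $v=g$, and the error is at least $c_dK^{-1/d}$ at one of the two measures.\ep

\subsection{A value field which is not an It\^o field}

Equation \eqref{HJB} cannot in general be read literally, even with smooth data and nondegenerate uncontrolled noises. Take $d=1$, $A=[-1,1]$, $b=0$, $\sigma=\sigma^0=1$, $g=0$, and
\[
f_t(x,\mu,a)=a\int\sin(x'-W^0_t)\,\mu(dx').
\]
Since $X_s-W^0_s=\xi-W^0_t+W_s-W_t$, we have
\[
\rho_s\big(\sin(\cdot-W^0_s)\big)=e^{-(s-t)/2}\,\mu\big(\sin(\cdot-W^0_t)\big).
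\]
Writing $\int e^{ix}\mu(dx)=re^{i\phi}$ with $r\ge0$, we find
\[
v_t(\mu)=-2r\big(1-e^{-(T-t)/2}\big)\,|\sin(\phi-W^0_t)|.
\]
Whenever $r>0$, the It\^o--Tanaka formula shows that the finite variation part of $t\mapsto v_t(\mu)$ contains a local time. This part is singular with respect to $dt$ with positive probability. So no $Z$ makes \eqref{HJB} hold at such a $\mu$. The field $v$ is nevertheless the unique viscosity solution, and a locally uniform limit of classical subsolutions.

\subsection{Cooperative control of a large population}

Consider $N$ agents following \eqref{dyn} from time $0$, with $\rho_s$ replaced by their empirical measure $\rho^N_s$. They have independent copies of $(W,(\vartheta_n))$, and i.i.d.\ initial states of law $\mu_0\in\Pc_4$, independent of the Brownian motions. A planner who observes everything minimizes the average cost. Let $V^N$ be the resulting value.

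The general limit theory of \cite{DPT} takes the common noise uncontrolled, and \cite{BT} treats controls adapted to the common noise. Duality gives a short proof without either restriction, for measurable random coefficients.

\begin{Proposition}
Under (H1), $V^N\to v_0(\mu_0)$.
\end{Proposition}

\pf Let $w$ be a classical subsolution. The drift of $w_s(\rho^N_s)$ is the one given by \eqref{mart} for the empirical law of states and actions, plus
\[
\frac1{2N^2}\sum_{i=1}^N\tr\big(\sigma_s^{i\top}\,\partial^2_\mu w_s(\rho^N_s)(X^i_s,X^i_s)\,\sigma^i_s\big),
\]
where $\sigma^i_s$ is the idiosyncratic volatility of agent $i$. This term is bounded by $C_w/N$. Hence $V^N\ge\E w_0(\rho^N_0)-C_w/N$. The law of large numbers and Theorem \ref{thdual}(ii) give $\liminf V^N\ge v_0(\mu_0)$.

Conversely, fix a control for \eqref{dyn}, and let the agents use conditionally independent copies of it. The empirical measure of the corresponding copies of $X_s$ converges to $\rho_s$ in $L^2(dt\otimes d\P)$ and at time $T$, for the distance $\Wc_2$. Gronwall's lemma then gives convergence of the costs. So $\limsup V^N\le v_0(\mu_0)$.\ep

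\subsection{Controls adapted to the common noise}

The other information pattern of \cite{Pham} requires $\alpha$ to be $\F^0$-progressive, as in partially observed control. Theorems \ref{thdual} and \ref{thvisc} hold for it with $\Pi(\mu)$ replaced by $\{\mu\otimes\delta_a:a\in A\}$.

Indeed, restrict $\pi$ to this form in Section \ref{secmom} and in the step approximations. In Lemma \ref{lemshadow}, the conditional law of $a_l$ is then a Dirac mass, so the control constructed is $\F^0$-adapted. In Step 2 of the proof of Theorem \ref{thvisc}, the control can itself be treated as a random coefficient. Labels are then unnecessary, and $I=1$ suffices in Definition \ref{defvisc}. The rest of the proofs is unchanged. For individual controls, we have not determined whether the labels can be removed under (H1) alone.

\end{document}
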